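\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Xo}{X^{\circ}}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{im}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Wildly ramified Hecke operators in genus 0]{A Short Proof of the Spectral Theorem for Wildly Ramified Hecke Operators for $\PGL_2$ in Genus 0}
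\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The analytic Langlands correspondence for $\PGL_2$ on $\PP^1_{\C}$ with wild ramification was studied by Klyuev and Wang. Their main result is that the Hecke operators are compact, self-adjoint and commuting, that their joint spectrum is discrete, and that their eigenvalues solve opers with irregular singularities. We give a shorter, self-contained proof. Compactness comes from a short computation with quadratic polynomials and a pointwise inequality, with no use of the structure theory of Lie groups or of their representations. The oper equation is obtained for the integrand of the Hecke operator, before integration. The proof allows all finite marked points to be non-reduced, provided there are at least two of them.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Analytic Langlands correspondence}

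Etingof, Frenkel and Kazhdan \cite{EFK1,EFK2,EFK3,EFK4} proposed to study Hecke operators on square-integrable half-densities on the moduli space of bundles on a curve over a local field. They conjectured that these operators are compact and that, over $\C$, their joint eigenvalues are described by opers for the dual group.

For $\PGL_2$ on $\PP^1$ with distinct marked points, compactness and the oper equation were proved in \cite{EFK3}. The Hecke operator is written there as an average of unitary operators over a curve in a product of copies of $\PGL_2$. A high power of it is then an average against an integrable function on the whole group, and is compact by a theorem of Harish-Chandra. Klyuev \cite{Kl} extended this method to genus one over $\C$. Polishchuk \cite{Po} recently proved compactness for $\PGL_2$ in arbitrary genus, using wall-crossing and $L^s$ bounds for push-forwards of measures. In these papers the marked points are reduced.

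Klyuev and Wang \cite{KW} treated the wildly ramified case on $\PP^1_\C$, in which the marked points have multiplicities. The purpose of this paper is to give a simpler proof of their result.

\subsection{Summary of the paper}

Let $t_0,\dots,t_r\in\C$, $r\ge1$, be distinct points with multiplicities $n_i+1$, and let $m+1$ be the sum of the multiplicities. The point $\infty$ is a further marked point, of multiplicity one. Put $\Xo=\C\setminus\{t_0,\dots,t_r\}$ and
\[
A=\prod_{i=0}^r\C[\eps_i]/(\eps_i^{n_i+1}),\qquad \tau=(t_i+\eps_i)_i\in A .
\]
We write $u_i=\sum_j u_i^{(j)}\eps_i^j$ for the components of $u\in A$, and $\Nm u$, $\tr u$ for the determinant and trace of multiplication by $u$. Fix a linear form $c(u)=\sum_{i,j} c_{ij}u_i^{(j)}$ with $\Im c_{i0}\in\mathbb Z$, $\sum_i c_{i0}=0$ and
\begin{equation}\label{eq:generic}
c_{i,n_i}\ne0\quad\text{whenever } n_i\ge1 .
\end{equation}
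Then $\omega(e^u)=\exp(\ii\Re c(u))$ is a unitary character of $A^\times$ which is trivial on $\C^\times$.

Let $\cH$ be the space of square-integrable half-densities on $\PP(A/\C)=\PP^{m-1}$. Its elements are functions $\psi\in L^2_{\rm loc}(A\setminus\C)$ with $\psi(\lambda u+\mu)=|\lambda|^{-m}\psi(u)$ for $\lambda\in\C^\times$, $\mu\in\C$. The Hecke operator at $x\in\Xo$ is
\begin{equation}\label{eq:hecke}
H_x\psi(u)=\frac{|\Nm(\tau-x)|}{\omega(\sqrt{\tau-x})}\int_\C\psi\Big(\frac{\tau-x}{s-u}\Big)\frac{\omega(s-u)}{|\Nm(s-u)|^2}\,ds ,
\end{equation}
where $ds$ is Lebesgue measure.\footnote{The integral is the modified Hecke operator of \cite{KW}. The scalar factor is the one dictated by the representation in \cite[\S\S2.2, 3.3]{KW}. In the factor printed in \cite[\S3.2]{KW}, the multiplicities are omitted and the phase has the opposite sign.} The square root is chosen holomorphically, locally in $x$. Another choice multiplies $H_x$ by $\pm1$, and there is no ambiguity if all $\Im c_{i0}$ are even. Finally, put
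\[
L(x)=\sum_i\bigg(\frac{n_i+1}{2(x-t_i)}-\frac{\ii}{4}\sum_{j=0}^{n_i}\frac{c_{ij}}{(x-t_i)^{j+1}}\bigg).
\]

\begin{thm}\label{thm:main}
\begin{enumerate}
\item[(a)] For every $\psi\in\cH$ the integral \eqref{eq:hecke} converges absolutely almost everywhere. The $H_x$ are bounded, self-adjoint, commuting operators on $\cH$.
\item[(b)] The operators $H_x$ are compact and depend norm-continuously on $x$.
\item[(c)] Their common kernel is zero. The space $\cH$ is an orthogonal sum of finite-dimensional joint eigenspaces $\cH_l$, with real continuous eigenvalues $\beta_l(x)$.
\item[(d)] The generating function of the Gaudin Hamiltonians has the form
\begin{equation}\label{eq:shape}
G(x)=L(x)^2+L'(x)+\sum_i\sum_{j=0}^{n_i}\frac{G_{ij}}{(x-t_i)^{j+1}},
\end{equation}
where the $G_{ij}$ are commuting differential operators on half-densities on $\PP^{m-1}$. In the sense of distributions, $\partial_x^2H_x\psi=G(x)H_x\psi$ for all $\psi\in\cH$, and $G_{ij}$ acts on $\cH_l$ by a scalar $\mu_{ijl}$. The eigenvalue $\beta_l$ solves the $\SL_2$-oper
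\begin{equation}\label{eq:oper}
\partial_x^2\beta_l=\bigg(L^2+L'+\sum_i\sum_{j=0}^{n_i}\frac{\mu_{ijl}}{(x-t_i)^{j+1}}\bigg)\beta_l .
\end{equation}
\end{enumerate}
\end{thm}

This is the main result of \cite{KW}, where the spectral statements are proved under the additional assumption that two of the $n_i$ vanish. We do not discuss the degeneration from the tame case, which serves in \cite{KW} as motivation for \eqref{eq:hecke}, or the question left open there of which opers occur.

From \cite{EFK3,KW} we keep the description of $H_x$ as an average of unitary operators, the passage to a power of $H_x$, and the use of the limit $x\to\infty$. The three substantial steps are done differently.

\emph{Dominance.} One has to show that products of points of the curve fill out the group. In \cite[\S\S2.3, 3.5]{KW} this takes six lemmas, which involve explicit commutators, Goursat's lemma, a classification of homomorphisms and an induction on the number of points. We work before fixing the gauge. There the curve is $u\mapsto(\tau-x)/(s-u)$, and it is enough to pull back one constant vector field repeatedly (Lemma~\ref{lem:dominant}).

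\emph{Compactness of smooth averages.} For this step \cite{KW} refers to \cite{EFK3}. The group is no longer reductive, however, so a substitute for Harish-Chandra's theorem is needed. We give a direct argument based on one pointwise inequality (Lemma~\ref{lem:smooth}). It is the only place where \eqref{eq:generic} is used.

\emph{The differential equation.} The proof in \cite[\S4]{KW} differentiates under the integral sign for test functions and discards a total derivative in $s$. We observe that the integrand itself satisfies the equation, for every $\psi\in\cH$ (Proposition~\ref{prop:ode}). No boundary terms arise, and the equation can be applied directly to eigenvectors.

These arguments have precedents. Dominance is deduced from uniformization theorems in \cite{Kl,Po}, and Lemma~\ref{lem:dominant} is an elementary counterpart in genus zero. Its use of partial products is familiar from the orbit theorem \cite{Su}, and the regularity of convolution powers of measures on curves is a theme of \cite{RS}. Lemma~\ref{lem:smooth} imitates the usual $p$-adic argument in which a stabilizer acting by a nontrivial character bounds the support of a smooth vector. Proposition~\ref{prop:ode} rearranges the computation of \cite[\S4]{KW} in the spirit of the derivation of Baxter's equation in \cite{PG}.

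Beyond basic analysis, we use three standard results:
\begin{itemize}
\item Rellich's theorem: a bounded subset of $H^1(\mathbb R^d)$ is precompact in $L^2$ of any bounded set.
\item Generic smoothness: a dominant morphism of smooth irreducible complex varieties is a submersion on a dense Zariski open set.
\item The spectral theorem for commuting compact self-adjoint operators.
\end{itemize}
Section~\ref{sec:prelim} sets up the group action. Parts (a)--(c) of the theorem are proved in Section~\ref{sec:hecke}, and part (d) in Section~\ref{sec:gaudin}.

\section{Preliminaries}\label{sec:prelim}

\subsection{The action of $\SL_2(A)$}

The connected algebraic group $\bG=\SL_2(A)/\{\pm1\}$ acts birationally on $A$ by fractional linear transformations. Put $\kappa(a)=\omega(a)|\Nm a|^{-2}$. For measurable functions on $A$ define
\[
\rho(g)\psi(u)=\kappa(g_{21}u+g_{22})\,\psi(gu).
\]
This is a right action: $\rho(g)\rho(h)=\rho(hg)$. The multiplier has absolute value $|\Nm g'(u)|$, where $g'(u)=(g_{21}u+g_{22})^{-2}$.

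We identify the Lie algebra $\fg$ of $\bG$ with the polynomials $p\in A[u]$ of degree at most $2$, regarded as vector fields on $A$. If $g_t$ is a holomorphic curve with $g_0=1$ and velocity $p$, then the holomorphic derivative of $\rho(g_t)$ at $t=0$ is
\begin{equation}\label{eq:D}
D_p=\partial_{p(u)}+\ell(p'(u)),\qquad \ell(a)=\tfrac12\tr a-\tfrac{\ii}{4}c(a).
\end{equation}
Here $\partial_a$ is the holomorphic derivative in the direction $a\in A$. We have $[D_p,D_q]=D_{pq'-qp'}$.

Let $B\subset\bG$ be the image of the upper triangular subgroup of $\SL_2(\C)$. It consists of the maps $b(u)=\lambda u+\mu$ with $\lambda\in\C^\times$, $\mu\in\C$. We write $T_s(u)=u+s$ and $d_\lambda(u)=\lambda u$. The equivariance condition defining $\cH$ becomes
\begin{equation}\label{eq:equiv}
\rho(b)\psi=|\lambda|\psi .
\end{equation}

\subsection{Fixing the gauge}

An affine change of coordinate on the curve multiplies $H_x$ by a constant, so we assume $t_0=0$ and $t_1=1$. The affine space
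\[
\Sigma=\{u\in A: u_0^{(0)}=0,\ u_1^{(0)}=1\}
\]
is a chart of $\PP(A/\C)$, and restriction identifies $\cH$ with $L^2(\Sigma)$.

Reducing $g\in\bG$ at $t_i$ gives a M\"obius transformation $g_{[i]}$ of $\PP^1(\C)$. Let
\[
K=\{g\in\bG: g_{[0]}(0)=0,\ g_{[1]}(1)=1\}.
\]
This group acts birationally on $\Sigma$, and its Lie algebra $\fk$ consists of the $p\in\fg$ tangent to $\Sigma$. Since $B$ acts simply transitively on ordered pairs of distinct points of $\C$, multiplication $B\times K\to\bG$ is an open embedding. In particular $K$ is irreducible.

For $g\in K$ put $\delta(g)=|g_{[0]}'(0)\,g_{[1]}'(1)|$. The complex Jacobian of $g|_\Sigma$ has absolute value $|\Nm g'(u)|/\delta(g)$. Therefore
\[
U(g)=\delta(g)^{-1}\rho(g)
\]
is a strongly continuous unitary right action of $K$ on $L^2(\Sigma)$.

\subsection{A lemma about smooth averages}

\begin{lem}\label{lem:smooth}
For $F\in C_c^\infty(K)$ the operator $U(F)=\int_KF(g)U(g)\,dg$ is compact.
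\end{lem}

\begin{proof}
Let $\mathcal S$ be the image of the unit ball under $U(F)$. The map $g\mapsto\rho(g)U(F)$ is smooth in the operator norm, because $g$ acts by translating and rescaling $F$. Since $K$ contains all translations of $\Sigma$, the set $\mathcal S$ consists of smooth functions and is bounded in $H^1(\Sigma)$. For the same reason, if $p_\alpha$ is a basis of $\fk$, the functions $\sum_\alpha|D_{p_\alpha}\psi|$, $\psi\in\mathcal S$, are bounded in $L^2(\Sigma)$.

Fix $v\in\Sigma$ and $i,j$ with $1\le j\le n_i$. Consider the vector field
\[
p(u)=\eps_i^{\,n_i-j}(u_i-w)^2,\qquad w=\sum_{k<j}v_i^{(k)}\eps_i^k ,
\]
whose components in the other factors of $A$ are zero. It lies in $\fk$, since for $i=0,1$ and $u\in\Sigma$ the element $u_i-w$ is nilpotent. We have $p(v)=0$ and $p'(v)=2v_i^{(j)}\eps_i^{n_i}$, so \eqref{eq:D} gives
\[
(D_p\psi)(v)=-\tfrac{\ii}{2}\,c_{i,n_i}\,v_i^{(j)}\,\psi(v).
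\]
The coordinates of $p$ in the basis $p_\alpha$ are at most quadratic in $w$. By \eqref{eq:generic} we get
\begin{equation}\label{eq:pointwise}
W(v)\,|\psi(v)|\le C\sum_\alpha|D_{p_\alpha}\psi(v)|,\qquad
W(v)=\max_{i,\;1\le j\le n_i}\frac{|v_i^{(j)}|}{\big(1+\sum_{k<j}|v_i^{(k)}|\big)^2},
\end{equation}
with $C$ independent of $v$ and $\psi$. (If all $n_i$ vanish, put $W=0$.)

Let $\Sigma_1\subset\Sigma$ be the set where $|v_i^{(0)}|\le1$ for all $i$. The set $\Sigma_1\cap\{W\le R\}$ is bounded, by induction on $j$, so $\mathcal S$ is precompact in $L^2$ of it by Rellich's theorem. On $\{W>R\}$ the elements of $\mathcal S$ have norm $O(1/R)$, uniformly, by \eqref{eq:pointwise}. Hence $1_{\Sigma_1}U(F)$ is compact for every $F$.

For $g\in K$ the operator $1_{g\Sigma_1}U(F)=U(g)^{-1}1_{\Sigma_1}U(g)U(F)$ is then compact as well, since $U(g)U(F)$ is again of the form $U(F_1)$. Up to a null set, $\Sigma$ is covered by finitely many sets $g\Sigma_1$: let $g$ act by $u_i\mapsto-1/u_i$ in some of the factors $i\ge2$ and trivially in the others.
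\end{proof}

\section{Hecke operators}\label{sec:hecke}

\subsection{The unitary representation}

Put $\theta=(x-\tau)^{-1}\in A$ and
\[
\gamma_s=\gamma_{x,s}=\frac1{\sqrt{\tau-x}}\begin{pmatrix}0&\tau-x\\-1&s\end{pmatrix}\in\bG .
\]
Then \eqref{eq:hecke} says that $H_x\psi=\int_\C\rho(\gamma_s)\psi\,ds$. In $\bG$ we have
\begin{equation}\label{eq:relations}
\gamma_0^2=1,\qquad\gamma_s=\gamma_0T_{-s},\qquad\gamma_sb=d_\lambda^{-1}\gamma_{b^{-1}(s)}\quad\text{for } b(u)=\lambda u+\mu .
\end{equation}
For $s\ne0,1,x$ put
\[
\lambda_s=\frac{s(s-1)}{s-x},\qquad b_s(u)=\lambda_s\Big(u+\frac xs\Big),\qquad g_s=b_s\gamma_s,\qquad
\nu_x(s)=\bigg|\frac{x(x-1)}{s(s-1)(s-x)}\bigg| .
\]
The function $\nu_x$ is integrable, and $x\mapsto\nu_x$ is continuous with values in $L^1(\C)$.

\begin{prop}\label{prop:unitary}
For $\psi\in\cH$ the integral defining $H_x\psi$ converges absolutely almost everywhere and lies in $\cH$. We have $g_s\in K$ and
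\[
H_x=\int_\C U(g_s)\,\nu_x(s)\,ds .
\]
\end{prop}

\begin{proof}
The map $(\gamma_s)_{[0]}$ sends $0$ to $-x/s$, with derivative $-x/s^2$. The map $(\gamma_s)_{[1]}$ sends $1$ to $(1-x)/(s-1)$, with derivative $(1-x)/(s-1)^2$. Since $b_s$ sends these two images to $0$ and $1$, we have $g_s\in K$ and $\delta(g_s)=|\lambda_s|^2|x(x-1)|/|s(s-1)|^2$. By \eqref{eq:equiv}, on $\Sigma$ we have
\[
\rho(\gamma_s)\psi=|\lambda_s|^{-1}\rho(g_s)\psi=\nu_x(s)\,U(g_s)\psi .
\]
Minkowski's inequality shows that $\int|\rho(\gamma_s)\psi|\,ds$ has norm at most $\|\nu_x\|_1\|\psi\|$ in $L^2(\Sigma)$. Finally, \eqref{eq:equiv} and \eqref{eq:relations} give $\rho(b)\rho(\gamma_s)\psi=|\lambda|^{-1}\rho(\gamma_{b^{-1}(s)})\psi$. Integrating over $s$, we see that $H_x\psi$ satisfies \eqref{eq:equiv}.
\end{proof}

This proof does not use \eqref{eq:generic}. It therefore applies to $\omega=1$ and $|\psi|$, which justifies the uses of Fubini's theorem below.

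\subsection{Self-adjointness and commutativity}

\begin{prop}\label{prop:commute}
The operators $H_x$ are self-adjoint and commute.
\end{prop}

\begin{proof}
Let $\sigma(s)=b_s(0)=x(s-1)/(s-x)$. By \eqref{eq:relations}, $g_s^{-1}=T_s\gamma_0b_s^{-1}$ lies in $B\gamma_{\sigma(s)}$. It also lies in $K$, so it equals $g_{\sigma(s)}$. The involution $\sigma$ preserves $\nu_x(s)\,ds$, so $H_x^*=H_x$.

For $q\ne0$, multiplying out the matrices gives
\[
\gamma_{x,q}\,\gamma_{y,\,s+(x-y)/q}=T_{(y-x)/q}\,\gamma_{y,q}\,\gamma_{x,s}.
\]
Apply $\rho$ of both sides to $\psi\in\cH$. The translation on the right acts trivially on $\psi$. Integrating over $s$ and then over $q$, we get $H_yH_x\psi=H_xH_y\psi$.
\end{proof}

\subsection{Compactness}

\begin{prop}\label{prop:compact}
The operator $H_x$ is compact, and $x\mapsto H_x$ is norm-continuous.
\end{prop}

\begin{proof}
For $s\in(\C\setminus\{0,1,x\})^N$ put $\Phi_x(s)=g_{s_N}\cdots g_{s_1}\in K$ and $M_x(s)=\prod_j\nu_x(s_j)$. Then
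\[
H_x^N=\int_{\C^N}U(\Phi_x(s))\,M_x(s)\,ds .
\]
Fix $x_0$. By Lemma~\ref{lem:dominant} below and generic smoothness, we can choose $N$ odd so that $\Phi_{x_0}$ is a submersion on an open set $O$ of full measure. Given $\eta>0$, take $M\in C_c^\infty(O)$ with $\|M_{x_0}-M\|_1<\eta$.

For $x$ near $x_0$ we still have $\|M_x-M\|_1<\eta$, and $\Phi_x$ is a submersion near the support of $M$. Integrating along its fibers, we get $(\Phi_x)_*(M\,ds)=F_x\,dg$, where $F_x\in C_c^\infty(K)$ depends continuously on $x$ in $L^1(K)$. Thus $\|H_x^N-U(F_x)\|<\eta$, and $U(F_x)$ is norm-continuous in $x$ and compact by Lemma~\ref{lem:smooth}. Since $\eta$ is arbitrary, $H_{x_0}^N$ is compact and $H_x^N$ is norm-continuous at $x_0$.

The same holds for the self-adjoint operator $H_x=(H_x^N)^{1/N}$, because on bounded intervals the real $N$-th root is a uniform limit of polynomials without constant term.
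\end{proof}

\begin{lem}\label{lem:dominant}
For each $x\in\Xo$ there is an odd $N$ such that $\Phi_x$ is dominant.
\end{lem}

\begin{proof}
By \eqref{eq:relations}, the finite products of the $\gamma_s$ form a group $\Gamma$, which contains all $T_s$. Let $V\subset\fg$ be the span of the pull-backs $g^*1$, $g\in\Gamma$, of the constant vector field $1$. It is stable under $\Gamma$. If $V$ contains a constant field $a\in A$, then it contains $\gamma_0^*a=-\theta au^2$ and all its translates $-\theta a(u+s)^2$. Hence it contains $\theta a$, $\theta au$ and $\theta au^2$. Starting from $a=1$, we find that $V$ contains $\theta^j$, $\theta^ju$ and $\theta^ju^2$ for all $j\ge1$. Like $\tau$, the unit $\theta$ generates the algebra $A$, so these powers span $A$. Thus $V=\fg$.

Choose $h_1,\dots,h_d\in\Gamma$ such that the $h_\alpha^*1$ span $\fg$, and put $P_j=\gamma_{s_j}\cdots\gamma_{s_1}$. Write $h_1,h_2h_1^{-1},\dots,h_dh_{d-1}^{-1}$ as words in the $\gamma_s$, concatenate them from right to left, and add one or two letters on the left to make the length $N$ odd. This gives a point $s\in\C^N$ at which every $h_\alpha$ occurs among $P_0,\dots,P_{N-1}$. Since
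\[
P_N^{-1}\,\frac{\partial P_N}{\partial s_j}=-P_{j-1}^*1 ,
\]
the map $P_N:\C^N\to\bG$ is a submersion at this point, hence dominant.

If $P_{j-1}=bg$ with $b\in B$, then \eqref{eq:relations} gives $P_j\in Bg_{b^{-1}(s_j)}g$ for all but three values of $s_j$. By induction, $P_N(s)\in B\cdot\im\Phi_x$ for a dense set of $s$. So $B\cdot\im\Phi_x$ is Zariski dense in $\bG$. As $B\times K\to\bG$ is an open embedding, $\im\Phi_x$ is Zariski dense in $K$.
\end{proof}

\subsection{Spectral decomposition}

The next lemma is proved as in \cite[Proposition 3.15]{EFK3}.

\begin{lem}\label{lem:infinity}
For large $x$ take $\sqrt{\tau-x}=\sqrt{-x}\,(1-\tau/x)^{1/2}$, with the principal branch of the second factor. Then $H_x/(2\pi|x|\log|x|)\to1$ strongly as $x\to\infty$.
\end{lem}

\begin{proof}
With this choice,
\[
g_s=\big((1-\tfrac1s)(1-\tfrac sx)(1-\tfrac\tau x)\big)^{-1/2}
\begin{pmatrix}1-\frac1s&\frac{\tau(1-s)}{x}\\[3pt] \frac1x-\frac1s&1-\frac sx\end{pmatrix}.
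\]
Fix a large $R$. On the annulus $R<|s|<|x|/R$ we have $g_s=1+O(1/R)$ and $\nu_x(s)=|x||s|^{-2}(1+O(1/R))$. The integral of $|x||s|^{-2}$ over this annulus is $2\pi|x|\log(|x|/R^2)$. The integral of $\nu_x$ over its complement is $O_R(|x|)$, as one sees by rescaling $s$ by $x$ in the outer region. Now use Proposition~\ref{prop:unitary} and the strong continuity of $U$, letting first $x\to\infty$ and then $R\to\infty$.
\end{proof}

\begin{cor}\label{cor:spectral}
Part (c) of Theorem~\ref{thm:main} holds, and no $\beta_l$ is identically zero.
\end{cor}

\begin{proof}
By Lemma~\ref{lem:infinity} the common kernel is zero. By the spectral theorem, $\cH$ is then the orthogonal sum of joint eigenspaces, on each of which some $H_x$ is a nonzero real scalar. These spaces are finite-dimensional, and the eigenvalues are continuous, by Proposition~\ref{prop:compact}.
\end{proof}

\section{Gaudin Hamiltonians}\label{sec:gaudin}

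Put $e(x)=D_\theta$, $h(x)=D_{-2\theta u}$ and $f(x)=D_{-\theta u^2}$. The $i$-th component of $\theta$ is $\sum_j\eps_i^j(x-t_i)^{-j-1}$. So these operators are rational in $x$, vanish at $\infty$, and have poles of order at most $n_i+1$ at $t_i$. Note that $\ell(\theta)=L(x)$ and $[e,f]=-h'$, where the prime denotes the derivative in $x$. The generating function of the Gaudin Hamiltonians (see \cite[\S4]{KW} and \cite{FFT}) is
\begin{equation}\label{eq:gaudin}
G(x)=\tfrac14h^2+\tfrac12(ef+fe)=\tfrac14h^2+\tfrac12h'+ef=\tfrac14h^2-\tfrac12h'+fe .
\end{equation}
We have $[D_1,e]=0$, $[D_1,h]=-2e$ and $[D_1,f]=h$, so $[D_1,G]=0$. Moreover, $G(x)$ has holomorphic coefficients and is homogeneous of degree zero. Hence it commutes with $\rho(B)$ and acts on half-densities on $\PP^{m-1}$.

\begin{lem}\label{lem:shape}
The operator $G(x)$ has the form \eqref{eq:shape}.
\end{lem}

\begin{proof}
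Let $Z$ be the coefficient of $(x-t_i)^{-k}$, $k>n_i+1$, in the Laurent expansion of $G-L^2-L'$ at $t_i$. We must show that $Z=0$.

Write $a\in A$ as $a=Q(\tau)$ with $Q$ a polynomial. Then $\theta a-Q(x)\theta$ is polynomial in $x$. Hence so is $[D_a,Y]-Q(x)[D_1,Y]$ for $Y=e,h,f$. By the Leibniz rule, $[D_a,G]=[D_a,G]-Q(x)[D_1,G]$ has a pole of order at most $n_i+1$ at $t_i$. So $Z$ commutes with every $D_a=\partial_a$, that is, it has constant coefficients.

For any smooth $\phi$ we have $(f\phi)(0)=0$ and $(h\phi)(0)=-2L\phi(0)$. The last expression in \eqref{eq:gaudin} gives $(G\phi)(0)=(L^2+L')\phi(0)$. Thus $(Z\phi)(0)=0$ for all $\phi$, and $Z=0$.
\end{proof}

\begin{prop}\label{prop:ode}
For every $\psi\in\cH$ we have $\partial_x^2H_x\psi=G(x)H_x\psi$ as distributions on $\Xo\times(A\setminus\C)$.
\end{prop}

\begin{proof}
Put $\Psi(x,u)=\rho(\gamma_{x,0})\psi(u)$, so that $H_x\psi(u)=\int\Psi(x,u-s)\,ds$. By Proposition~\ref{prop:unitary}, $\int|\Psi(x,u-s)|\,ds$ is locally integrable on $\Xo\times(A\setminus\C)$. By Fubini's theorem almost every translate of $\Psi$ is locally integrable, and hence so is $\Psi$.

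Since $\gamma_{x,0}(u)=1/(\theta u)$, we have
\[
\gamma_{x+t,0}=\gamma_{x,0}\,a_t,\qquad T_t\,\gamma_{x,0}=\gamma_{x,0}\,\tilde a_t,\qquad\text{where}\quad a_t(u)=\frac u{1+t\theta},\quad \tilde a_t(u)=\frac u{1+t\theta u}.
\]
The curves $a_t$ and $\tilde a_t$ pass through $1\in\bG$ with velocities $-\theta u$ and $-\theta u^2$. As $\rho(T_t)\psi=\psi$, we get $\Psi(x+t,\cdot)=\rho(a_t)\Psi(x,\cdot)$ and $\Psi(x,\cdot)=\rho(\tilde a_t)\Psi(x,\cdot)$. Differentiating at $t=0$ in the sense of distributions gives
\[
\partial_x\Psi=\tfrac12h(x)\Psi,\qquad f(x)\Psi=0 .
\]
By \eqref{eq:gaudin}, $\partial_x^2\Psi=(\tfrac14h^2+\tfrac12h')\Psi=G(x)\Psi$. Since $G(x)$ commutes with $\rho(T_{-s})$, each $\Psi(x,u-s)$ satisfies the same equation. Pair it with a test function and integrate over $s$.
\end{proof}

\begin{cor}\label{cor:oper}
Part (d) of Theorem~\ref{thm:main} holds.
\end{cor}

\begin{proof}
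Let $0\ne\psi\in\cH_l$. Proposition~\ref{prop:ode} says that $(\partial_x^2\beta_l)\psi=\beta_lG(x)\psi$. Pair this with a test function $\varphi$ on $A\setminus\C$ such that $\int\psi\varphi=1$. We get $\partial_x^2\beta_l=q_l\beta_l$, where $q_l(x)=(G(x)\psi)(\varphi)$. By Lemma~\ref{lem:shape} this is an equation of the form \eqref{eq:oper}.

Substituting back gives $\beta_l(x)\big(G(x)\psi-q_l(x)\psi\big)=0$. The second factor is rational in $x$, and $\beta_l\ne0$ on some open set. So $G(x)\psi=q_l(x)\psi$, that is, $G_{ij}\psi=\mu_{ijl}\psi$. The rational function $q_l=\partial_x^2\beta_l/\beta_l$ does not depend on $\psi$.

Finally, the commutator of any two of the $G_{ij}$ is continuous as a map from $\cH$ to distributions, and it kills every $\cH_l$. Hence it is zero.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\begin{rem}
For smooth $\phi\in\cH$ the equation also holds in the order used in \cite{EFK3}, namely $\partial_x^2H_x\phi=H_xG(x)\phi$. To see this, replace $\omega$ by $\bar\omega$. This conjugates $H_x$ and replaces $D_p$ by minus its transpose on $A$, so it replaces $G(x)$ by its transpose $G(x)^t$. As $\beta_l$ is real, Corollary~\ref{cor:oper} gives $G(x)^t\bar\psi=q_l(x)\bar\psi$ for $\psi\in\cH_l$. Using a partition of unity, write
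\[
\phi(u)=\int\varphi(\lambda u+\mu)\,|\lambda|^{m-2}\,d\lambda\,d\mu,\qquad \varphi\in C_c^\infty(A\setminus\C).
\]
This averaging commutes with $G(x)$, and $\langle\phi,\psi\rangle=\int_A\varphi\bar\psi$. Hence $\langle G(x)\phi,\psi\rangle=q_l(x)\langle\phi,\psi\rangle$. Both sides of the asserted equation therefore have inner product $q_l\beta_l\langle\phi,\psi\rangle$ with every $\psi\in\cH_l$.
\end{rem}

\begin{thebibliography}{EFK4}

\bibitem[EFK1]{EFK1}
P.~Etingof, E.~Frenkel and D.~Kazhdan,
\emph{An analytic version of the Langlands correspondence for complex curves},
Proc. Sympos. Pure Math. \textbf{103}, Amer. Math. Soc., 2021, 137--202.

\bibitem[EFK2]{EFK2}
P.~Etingof, E.~Frenkel and D.~Kazhdan,
\emph{Hecke operators and analytic Langlands correspondence for curves over local fields},
Duke Math. J. \textbf{172} (2023), 2015--2071.

\bibitem[EFK3]{EFK3}
P.~Etingof, E.~Frenkel and D.~Kazhdan,
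\emph{Analytic Langlands correspondence for $\PGL_2$ on $\PP^1$ with parabolic structures over local fields},
Geom. Funct. Anal. \textbf{32} (2022), 725--831.

\bibitem[EFK4]{EFK4}
P.~Etingof, E.~Frenkel and D.~Kazhdan,
\emph{A general framework for the analytic Langlands correspondence},
arXiv:2311.03743.

\bibitem[FFT]{FFT}
B.~Feigin, E.~Frenkel and V.~Toledano Laredo,
\emph{Gaudin models with irregular singularities},
Adv. Math. \textbf{223} (2010), 873--948.

\bibitem[Kl]{Kl}
D.~Klyuev,
\emph{Analytic Langlands correspondence for $\PGL_2(\C)$ on a genus one curve with parabolic structures},
arXiv:2311.13030.

\bibitem[KW]{KW}
D.~Klyuev and A.~Wang,
\emph{On the analytic Langlands correspondence for $\PGL_2$ in genus 0 with wild ramification},
arXiv:2312.01030.

\bibitem[PG]{PG}
V.~Pasquier and M.~Gaudin,
\emph{The periodic Toda chain and a matrix generalization of the Bessel function recursion relations},
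J. Phys. A \textbf{25} (1992), 5243--5252.

\bibitem[Po]{Po}
A.~Polishchuk,
\emph{Compactness of Hecke operators for $\PGL_2$-bundles over local fields},
arXiv:2612.36478.

\bibitem[RS]{RS}
F.~Ricci and E.~M.~Stein,
\emph{Harmonic analysis on nilpotent groups and singular integrals II. Singular kernels supported on submanifolds},
J. Funct. Anal. \textbf{78} (1988), 56--84.

\bibitem[Su]{Su}
H.~J.~Sussmann,
\emph{Orbits of families of vector fields and integrability of distributions},
Trans. Amer. Math. Soc. \textbf{180} (1973), 171--188.

\end{thebibliography}

\end{document}
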